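# The Yokota invariant and the volume of spherical polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the Yokota invariant of every trivalent polyhedral graph at $q=e^{2\pi i/r}$, for $r$ even and colors proportional to $r$. The answer is a sum over the realizations of the dual graph in $S^3$. A convex spherical polyhedron $P$ with $g+1$ faces contributes a nonzero multiple of $\cos\left(\frac{r}{2\pi}\mathrm{Vol}(P)+\frac{g\pi}{4}\right)$. This extends the Taylor–Woodward formula from the tetrahedron to all simple polyhedra. For odd $r$ we prove the corresponding formula when the exterior angles are small.

## 1 Introduction

Kolpakov and Murakami [KM] for compact simple polyhedra, and Belletti [Bel] in general, proposed the following conjecture on the Yokota invariant $Y_r$ at $q=e^{2\pi i/r}$.

**Conjecture 1 (Volume Conjecture for polyhedra).** *Let $P$ be a proper hyperbolic polyhedron with $1$-skeleton $\Gamma$ and exterior dihedral angles $\theta_e$. If $c_r$ are admissible colorings with $2\pi c_r(e)/r\to\theta_e$, then along odd $r$*
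$$\frac{\pi}{r}\log|Y_r(\Gamma,c_r)|\longrightarrow \mathrm{Vol}(P).$$

It is proved in [CM] for tetrahedra with a hyperideal vertex. In [Bel] it is proved for the maximal coloring of the graphs built from the tetrahedron by blow-ups and triangulations.

The colors can just as well converge to the angles of a spherical polyhedron. One then expects the volume to appear as a frequency instead of a growth rate. For the tetrahedron this was predicted by Mizoguchi and Tada [MT] and proved by Taylor and Woodward [TW]; see [BY] for a classification of the colorings of the tetrahedron. We prove it for every simple polyhedron.

Let $\Gamma$ be a trivalent polyhedral graph with $g+1$ faces and edge set $E$. Put $\hbar=2\pi/r$, and attach to a coloring $c$ the angles $\theta_e(c)=\hbar(c_e+1)$. A *realization* of $\Gamma$ assigns a unit vector of $\mathbb R^4$ to each face, in such a way that the three vectors at each vertex are linearly independent. Realizations are taken up to $SO(4)$. The normals of a convex spherical polyhedron with $1$-skeleton $\Gamma$ are an example.

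The realizations form a manifold $\Lambda$, and the distances between the vectors of adjacent faces give a map $\theta:\Lambda\to\mathbb R^E$. Let $\mu$ be the law on $\Lambda$ of $g+1$ independent uniform unit vectors, and write $\mu=D\,|d\theta|$ at the regular points of $\theta$. The Regge action $S$ and the Maslov index $m$ are defined in Section 3.

**Theorem 4.4.** *As $r\to\infty$ along the even integers,*
$$Y_r(\Gamma,c)=\frac{2^{g-3}\pi^g\,\hbar^{3g-6}}{\prod_e\sin\theta_e(c)}\left(\Big|\sum_{\theta(x)=\theta(c)}\sqrt{D(x)}\;e^{iS(x)/\hbar+i\pi m(x)/4}\Big|^2+o(1)\right).\tag{1.1}$$
*The estimate is uniform when $\theta(c)$ stays in a compact set of regular values of $\theta$ inside the open polytope of admissible angles.*

Theorem 4.3 gives a formula that remains valid at critical values. The volume is carried by the convex realizations.

**Theorem 5.1.** *Let $P$ be a convex spherical polyhedron with $1$-skeleton $\Gamma$ and exterior dihedral angles $\theta(c)$. Its normals form a regular point $x_P$ of $\theta$. Up to a factor of modulus one, the terms of $x_P$ and of its mirror image in (1.1) add up to*
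$$2\sqrt{D(x_P)}\,\cos\Big(\frac{r}{2\pi}\mathrm{Vol}(P)+\frac{g\pi}{4}-\frac{r\pi}{2}\Big).$$

The last summand in the cosine only affects the sign when $r$ is even. It matters at the odd levels of Conjecture 1, which we reach by interpolation in the level.

**Theorem 6.1.** *There is $\theta_0>0$, depending on $\Gamma$, such that Theorems 4.4 and 5.1 also hold for odd $r$ when all the angles are less than $\theta_0$.*

We do not prove Conjecture 1, and we do not treat vertices of higher valence. At odd level we obtain only a neighborhood of the zero angles.

The closest earlier result is Detcherry's formula [D2] for the pairing of two graph vectors in TQFT with regular colors. The bracket of a planar graph is the pairing of a graph vector with an *empty* handlebody. Its colors are all zero, which is a critical level excluded in [D2]. Our main tool is Detcherry's description of curve operators [D1]. The idea of deducing from difference equations that a TQFT vector is a Lagrangian state was used by Charles and Marché [ChM] for the figure-eight knot, and by Marché and Paul [MP] for $6j$-symbols. For classical spin networks ($q=1$) see [Rob] and [CoM].

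Section 2 sets the notation and recalls the curve operators. Section 3 describes the space of realizations. Section 4 shows that the bracket is a Lagrangian distribution and proves Theorem 4.4. Section 5 computes the contribution of convex polyhedra, and Section 6 deals with odd levels.

## 2 The Kauffman bracket and the Yokota invariant

### 2.1 The bracket as a vector

Until Section 6 the level $r$ is even. We set $A=-e^{i\hbar/2}$ and $[n]=\sin n\hbar/\sin\hbar$. The graph $\Gamma\subset S^2\subset S^3$ has $2g-2$ vertices and $|E|=3g-3$ edges.

Let $U\subset(0,\pi)^E$ be the open polytope on which the three angles at each vertex satisfy the strict triangle inequalities and have sum less than $2\pi$. Let $L\subset\mathbb Z^E$ be the lattice of vectors with even sum at each vertex. Its index is $2^{2g-3}$. A coloring $c$ is *admissible* if $c\in L$ and $\theta(c)\in U$.

We write $\langle\Gamma,c\rangle$ for the Kauffman bracket [KL], divided at each vertex by the square root of the absolute value of the corresponding theta graph. It is a real number, and $Y_r(\Gamma,c)=\langle\Gamma,c\rangle^2$.

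Let $\Sigma$ be the boundary of a regular neighborhood of $\Gamma$, and let $H$ be the exterior, a handlebody of genus $g$. The meridians $C_e$ of the edges form a pants decomposition of $\Sigma$. The TQFT space of $\Sigma$ is a Hilbert space with an orthonormal basis $(e_c)$ indexed by the admissible colorings [BHMV, Theorem 4.11]. By the formula for the norms given there, the unit vector $\psi$ defined by the empty handlebody $H$ has coordinates
$$\psi(c)=\mathcal N^{-g/2}\prod_e[c_e+1]^{1/2}\,\langle\Gamma,c\rangle,\qquad \mathcal N=\frac{r}{4\sin^2\hbar}.\tag{2.1}$$

### 2.2 Curve operators

A multicurve $\delta\subset\Sigma$ acts on this space by a Hermitian operator $T_\delta$, whose norm is bounded independently of $r$. For instance $T_{C_e}e_c=-2\cos\theta_e(c)\,e_c$.

A framed link $K$ in a collar of $\partial H$ is a combination of multicurves with coefficients in $\mathbb Z[A^{\pm1}]$, so it defines an operator $T_K$. The vector $T_K\psi$ depends only on the isotopy class of $K$ in $H$. Let $f_K$ be the product of the functions $-\mathrm{tr}\,\rho(\gamma)$ over the components $\gamma$ of $K$. This is a function on the $SU(2)$ character variety of $\Sigma$, and $K\mapsto f_K$ respects the skein relations at $A=-1$.

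Let $\mathcal M$ be the set of characters that are irreducible on each pair of pants. Write $\mathrm{tr}\,\rho(C_e)=2\cos\theta_e$. Goldman's twist flows [Gol] give action-angle coordinates $(\theta,\varphi):\mathcal M\to U\times\mathbb T$, where $\mathbb T$ is the torus dual to $L$ [JW]. The flow $\partial/\partial\varphi_e$ conjugates the representation on one side of $C_e$ by $e^{t\xi}$, where $\rho(C_e)=e^{\theta_e\xi}$.

We use the two main theorems of [D1]. The signs that occur there are trivial because $\Gamma$ is planar.

**Theorem 2.1 (Detcherry).** *For a suitable origin of the angles $\varphi$ the following holds. Let $\delta$ be a multicurve and write $f_\delta=\sum_{n\in L} f_n(\theta)e^{in\cdot\varphi}$. Then*
$$T_\delta e_c=\sum_{n}F_n(\theta(c),\hbar)\,e_{c+n},\qquad F_n(\theta,\hbar)=f_n\big(\theta+\tfrac{\hbar}{2}n\big)+O(\hbar^2).$$
*The sum is over a finite set independent of $r$, and the $F_n$ are smooth near $U\times\{0\}$.*

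Identify $e_c$ with the function $e^{i\theta(c)\cdot\varphi/\hbar}$. Vectors then become sections of a fixed flat line bundle on $\mathbb T$, and $\theta$ acts as $\frac{\hbar}{i}\partial_\varphi$. Theorem 2.1 says that, over compact subsets of $U$, the operator $T_\delta$ is a semiclassical pseudodifferential operator with Weyl symbol $f_\delta+O(\hbar^2)$. Since $A=-e^{i\hbar/2}$ and the skein coefficients are integer Laurent polynomials, for a link $K$ we get
$$\text{Weyl symbol of }T_K=f_K+i\hbar f'_K+O(\hbar^2),\qquad f_K,\ f'_K\ \text{real}.\tag{2.2}$$

The next lemma is well known; compare [MN]. Let $\mu$ denote the measure induced by Haar measure on the character variety $SU(2)^g/SU(2)$ of $H$.

**Lemma 2.2.** *For every link $K$ in the collar and every continuous function $\chi$ on $[0,\pi]^E$,*
$$\big(T_K\,\chi(\theta)\psi,\psi\big)\longrightarrow\int f_K\,\chi(\theta)\,d\mu .$$

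*Proof.* Suppose first that $\chi=1$. Expand $K$ in the colorings of a trivalent spine of $H$. The coefficients are rational functions of $A$, regular at $A=-1$. Nonzero colorings are orthogonal to $\psi$, so the scalar product is the coefficient of the zero coloring. At $A=-1$ the expansion is the Peter–Weyl expansion of $f_K$, whose constant term is $\int f_K\,d\mu$.

Adding copies of the $C_e$ to $K$ gives the case where $\chi$ is a polynomial in the $\cos\theta_e$. Such polynomials are uniformly dense, and $T_K$ is uniformly bounded. ∎

## 3 Realizations and the Regge action

### 3.1 Geometric background

A realization $x=(x_F)$ defines a map $S^2\to S^3$ that sends each triangle of the dual graph $\Gamma^*$ to a nondegenerate geodesic triangle. The edge dual to $e$ has length $\theta_e(x)$ and an exterior dihedral angle $\ell_e(x)\in\mathbb R/2\pi\mathbb Z$. The map bounds an algebraic volume $\mathrm{vol}(x)\in\mathbb R/2\pi^2\mathbb Z$. The mirror image $\bar x$ has the same $\theta$ and opposite $\ell$ and $\mathrm{vol}$.

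**Lemma 3.1.** *The space $\Lambda$ is a connected manifold of dimension $|E|$. The map $\theta:\Lambda\to U$ is proper, and $(\theta,\ell)$ is an embedding.*

*Proof.* Three unit vectors of $\mathbb R^4$ are dependent on a set of codimension two, so $\Lambda$ is connected. The group $SO(4)$ acts freely, so $\dim\Lambda=3(g+1)-6=|E|$.

A triangle is nondegenerate exactly when its sides satisfy the inequalities defining $U$. Together with the compactness of $S^3$, this gives properness. Finally, $x$ is recovered smoothly from $(\theta,\ell)$ by placing one triangle and developing across the edges. ∎

Lift $\ell$ and $\mathrm{vol}$ to real functions on the universal cover $\widetilde\Lambda$. The realizations contained in a fixed small ball form a connected set, on which the signed volume is a small single-valued function. We normalize $\mathrm{vol}$ to agree with it on one component of the preimage of that set.

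The *Regge action* is
$$S=\tfrac12\,\theta\cdot\ell+\mathrm{vol}.$$
The Schläfli formula [Mil] reads $d\,\mathrm{vol}=-\frac12\theta\cdot d\ell$. Hence
$$dS=\tfrac12\,\ell\cdot d\theta,\qquad\sum_e d\ell_e\wedge d\theta_e=0.\tag{3.1}$$
Thus $(\theta,\ell/2)$ is a Lagrangian immersion of $\widetilde\Lambda$ in $T^*U$.

By a *phase function* we mean a nondegenerate phase function $\Phi(\theta,\eta)$ that generates a connected piece of this immersion and has critical values $S$. At the regular points of $\theta$ the Hessian $\Phi_{\eta\eta}$ is nondegenerate. For two phase functions the signatures differ by a locally constant integer [GS]. Since $\widetilde\Lambda$ is simply connected, there is an integer-valued function $m$ on the regular points such that
$$m-\operatorname{sgn}\Phi_{\eta\eta}\ \text{ is constant, for every phase function }\Phi.\tag{3.2}$$
This is the *Maslov index*. Its additive constant does not affect (1.1).

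In (1.1) each realization is replaced by any one of its lifts to $\widetilde\Lambda$, taken in a fixed compact set.

### 3.2 Realizations as characters

Place one base point above the plane of $\Gamma$ and one below, and join them by an arc through each face $F$. A flat $SU(2)$ connection on $H$ is the same as a choice of holonomies $x_F\in SU(2)=S^3$ along these arcs, up to left and right multiplication.

The curve $C_e$ has holonomy $x_Fx_{F'}^{-1}$, where $F$ and $F'$ are the faces adjacent to $e$. The pants at a vertex is reducible exactly when its three points lie on a great circle. Hence $\Lambda$ is the set of characters in $\mathcal M$ that extend over $H$, and the two meanings of $\theta$ and of $\mu$ agree.

**Lemma 3.2.** *After possibly reversing the orientation of $S^3$, we have $\varphi=\kappa-\ell/2$ on $\widetilde\Lambda$ for a constant vector $\kappa$.*

*Proof.* Consider the four-holed sphere formed by the two pants adjacent to $C_e$. A representation of its fundamental group is described, as above, by four points $x_F,x_{F'},x_G,x_{G'}$, where $G$ and $G'$ are the faces at the ends of $e$. These points form two triangles with a common side. So $\ell_e$ extends to all of $\mathcal M$.

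The flow $\partial/\partial\varphi_e$ rotates one of the two triangles about the common side with angular speed $2$. The other flows preserve $\ell_e$. The sense of rotation is the same for all edges, because their neighborhoods in $\Sigma$ are identified by orientation-preserving homeomorphisms. For the right orientation of $S^3$, therefore, $2\varphi_e+\ell_e$ depends only on $\theta$.

Let $\delta$ be the curve with holonomy $x_Gx_{G'}^{-1}$. The law of cosines gives $f_\delta=a(\theta)+b(\theta)\cos\ell_e$ with $b\neq0$. On the other hand, $T_\delta$ is diagonal in the basis obtained by a Whitehead move on $e$, and the change of basis is a real matrix of $6j$-symbols. So $T_\delta$ is real symmetric in the basis $(e_c)$, and by Theorem 2.1 the function $f_\delta$ is even in $\varphi$. It follows that $2\varphi_e+\ell_e\in\pi\mathbb Z$, and the lemma follows by continuity. ∎

**Lemma 3.3.** *There is a family of operators $T_K-T_{K'}$ that annihilate $\psi$ and have the following properties. The common zero set in $\mathcal M$ of their symbols $f_K-f_{K'}$ is $\Lambda$. The differentials of these symbols span the conormal space of $\Lambda$ at every point.*

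*Proof.* Let $b\in\pi_1\Sigma$ be conjugate to the boundary of a compressing disc of $H$, and let $\gamma\in\pi_1\Sigma$. Represent $\gamma$ by a framed knot $K$ in the collar. Take its band sum with the boundary of the disc, placed at the inner end of the collar, so as to obtain a knot $K'$ representing $\gamma b$. Sliding across the disc shows that $K$ and $K'$ are isotopic in $H$. Hence $(T_K-T_{K'})\psi=0$, and
$$f_K-f_{K'}=\mathrm{tr}\big(\rho(\gamma)(\rho(b)-1)\big).$$

For irreducible $\rho$ the elements $\rho(\gamma)$ span the quaternions. So these functions all vanish at $\rho$ exactly when $\rho(b)=1$ for all such $b$. These $b$ generate the kernel of $\pi_1\Sigma\to\pi_1H$, which proves the first claim.

Now let $\rho\in\Lambda$, and let $z$ be a cocycle representing a tangent vector killed by all the differentials. The same spanning argument gives $z(b)=0$ for all $b$. Then $z$ descends to the free group $\pi_1H$, so it is tangent to $\Lambda$. ∎

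## 4 The bracket as a Lagrangian distribution

We use the standard semiclassical calculus [Zw, GS]. A *classical* amplitude is one with an asymptotic expansion in nonnegative integer powers of $\hbar$. Lagrangian distributions are normalized so that a nonzero principal symbol $\sigma$ corresponds to an $L^2$ norm of order one. The symbol $\sigma$ is a half-density with values in the Maslov bundle, and the semiclassical measure of the distribution is $|\sigma|^2$.

We recall the proof of a standard uniqueness statement.

**Lemma 4.1.** *Let $Q_1,\dots,Q_n$ be classical pseudodifferential operators on an $n$-manifold. Suppose that their real principal symbols vanish on a Lagrangian submanifold and have independent differentials at a point $x$ of it. Let $u$ be bounded in $L^2$, with $Q_ju=O(\hbar^\infty)$ microlocally near $x$. Then, microlocally near $x$,*
$$u=\lambda\,u_0+O(\hbar^\infty),$$
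*where $\lambda=\lambda(\hbar)$ is a bounded scalar and $u_0$ is a classical Lagrangian distribution with nowhere vanishing symbol.*

*Proof.* Conjugating by an elliptic Fourier integral operator, we may assume that the Lagrangian is $\{\xi=0\}\subset T^*\mathbb R^n_y$ and that $x=(0,0)$. After multiplying the system on the left by an elliptic matrix of operators, we have $Q_j=\hbar D_j+\hbar R_j$, where $D_j=-i\,\partial/\partial y_j$.

Divide the principal symbol of $R_j$ by $\xi$ with remainder, replace $\hbar D_l$ by $Q_l-\hbar R_l$, and repeat. Modulo $O(\hbar^\infty)$ this gives
$$R_j=a_j(y,\hbar)+\sum_lB_{jl}Q_l$$
with $a_j$ classical.

Cut $u$ off to a small neighborhood of $x$. Near $y=0$ it then satisfies $(D_j+a_j)u=O(\hbar^\infty)$, with all derivatives. Integrating along rays gives
$$u(y)=u(0)\exp\Big(-i\int_0^1a(ty,\hbar)\cdot y\,dt\Big)+O(\hbar^\infty).$$
The $L^2$ bound shows that $u(0)$ is bounded. ∎

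View $\psi$ as a function of $\varphi\in\mathbb R^E$, and map $\widetilde\Lambda$ to its phase space by $(\theta,\varphi)$. Fix once and for all a primitive of the Liouville form on $\widetilde\Lambda$. All the Lagrangian distributions below have this primitive as their phase.

**Proposition 4.2.** *Over compact subsets of $U$, the vector $\psi$ is microlocally $O(\hbar^\infty)$ away from $\Lambda$. For every compact set $B\subset\widetilde\Lambda$ there are scalars $\lambda_r$ with $|\lambda_r|\to1$ such that, near each point of $B$, the vector $\psi$ is $\lambda_r$ times a classical Lagrangian distribution. The symbol of this distribution is $\sqrt\mu$ times one flat unit section of the Maslov bundle.*

*Proof.* Curve operators shift the colors by bounded amounts. So the equations of Lemma 3.3 remain valid, over a given compact subset of $U$, after cutting $\psi$ off in $\theta$. Away from $\Lambda$ one of these equations is elliptic, which gives the first claim.

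Near each point of $\widetilde\Lambda$ we can choose $|E|$ of the equations to which Lemma 4.1 applies. We may assume that $B$ is connected. Cover it by finitely many small open sets on which $\psi=\lambda_\alpha u_\alpha+O(\hbar^\infty)$.

Suppose two of these sets overlap. In the normal form used in Lemma 4.1, both $u_\alpha$ and $u_\beta$ become classical amplitudes with nonzero leading term. Evaluating at one point shows that $\lambda_\alpha$ is $\lambda_\beta$ times a classical series with nonzero leading term, up to $O(\hbar^\infty)$. Absorb these series into the $u_\alpha$ along a spanning tree of the overlaps. We are left with a single scalar $\lambda_r$.

The functions $f_K\chi(\theta)$, with $\chi$ compactly supported in $U$, span a dense subspace of $C_0(\mathcal M)$. By Lemma 2.2 the semiclassical measure of $\psi$ on $\mathcal M$ is therefore $\mu$, which is a smooth positive density on $\Lambda$. Hence $|\lambda_r|$ has a nonzero limit. After rescaling, $|\lambda_r|\to1$, and the symbols of the $u_\alpha$ patch to a symbol $\sigma$ with $|\sigma|^2=\mu$.

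It remains to determine the argument of $\sigma$. By (2.2), each operator of Lemma 3.3 has Weyl symbol $p+i\hbar p'+O(\hbar^2)$ with $p$ and $p'$ real. Let $X_p$ be the Hamiltonian vector field of $p$. The transport equation [Hör, Theorem 25.2.4] reads
$$\tfrac1i\,\mathcal L_{X_p}\sigma+ip'\sigma=0,\qquad\text{that is,}\qquad\mathcal L_{X_p}\sigma=p'\sigma .$$
Its coefficients are real. So the argument of $\sigma$, measured in a flat frame of the Maslov bundle, is constant along $X_p$. By Lemma 3.3 these vector fields span the tangent spaces of $\Lambda$. ∎

**Theorem 4.3.** *Let $U_0\subset U$ be compact. There are finitely many phase functions $\Phi_j(\theta,\eta)$, with $\eta\in\mathbb R^{d_j}$, and compactly supported classical amplitudes $a_j$ such that, uniformly for $\theta=\theta(c)\in U_0$,*
$$\psi(c)=\lambda_r\,e^{-i\kappa\cdot\theta/\hbar}\sum_j\hbar^{(|E|-d_j)/2}\int e^{i\Phi_j(\theta,\eta)/\hbar}a_j(\theta,\eta,\hbar)\,d\eta+O(\hbar^\infty),$$
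*where $|\lambda_r|\to1$. If $U_0$ is disjoint from $\theta(\Lambda)$, then $Y_r(\Gamma,c)=O(r^{-\infty})$.*

*Proof.* By Lemma 3.1 the part of $\Lambda$ over a compact neighborhood of $U_0$ is compact. Split $\psi$ there by a finite microlocal partition of unity, into pieces with small support in $\mathbb T$. Lift each piece to $\mathbb R^E$ and apply Proposition 4.2.

Up to a fixed constant, the coordinate of a piece along $e_c$ is its semiclassical Fourier transform evaluated at $\theta(c)$. This transform is a Lagrangian distribution associated with $(\theta,-\varphi)$, which equals $(\theta,\ell/2-\kappa)$ by Lemma 3.2. By (3.1) its phase is $S-\kappa\cdot\theta$, up to one constant that we absorb in $\lambda_r$. The last claim follows from (2.1). ∎

**Theorem 4.4.** *Formula (1.1) holds for even $r$, uniformly when $\theta(c)$ lies in a compact subset of $U$ consisting of regular values of $\theta$.*

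*Proof.* Apply stationary phase in Theorem 4.3. The critical points are the finitely many realizations $x$ with $\theta(x)=\theta(c)$. By (3.2) and the flatness in Proposition 4.2, each contributes
$$\lambda_r\,e^{-i\kappa\cdot\theta/\hbar}\,\hbar^{|E|/2}\big(a(x)\,e^{iS(x)/\hbar+i\pi m(x)/4}+O(\hbar)\big)$$
with $a(x)>0$, after a constant phase has been absorbed in $\lambda_r$.

The points $\theta(c)$ lie in a translate of a lattice of covolume $2^{2g-3}\hbar^{|E|}$. The squared norm of a microlocal piece near $x$ is therefore a Riemann sum for the density $2^{3-2g}a^2|d\theta|$. By Proposition 4.2 this density is $\mu$, so $a^2=2^{2g-3}D$.

Now use (2.1), together with $\mathcal N\sim\pi/(2\hbar^3)$ and $[c_e+1]\sim\sin\theta_e/\hbar$. The resulting factor is
$$\Big(\frac{\pi}{2}\Big)^g\,2^{2g-3}\,\hbar^{2|E|-3g}=2^{g-3}\pi^g\hbar^{3g-6}.\qquad∎$$

No term of (1.1) can be cancelled by the others, in the following sense.

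**Corollary 4.5.** *Suppose that $\theta(c_r)$ converges to a regular value in $\theta(\Lambda)$. There is a finite set $V\subset\mathbb Z^E$ such that $\max_{v\in V}Y_r(\Gamma,c_r+2v)$ lies between two positive multiples of $r^{6-3g}$ for all large even $r$.*

*Proof.* By (3.1), replacing $c$ with $c+2v$ multiplies the term of $x$ by $e^{iv\cdot\ell(x)}+o(1)$. By Lemma 3.1, distinct realizations with the same $\theta$ give distinct characters of $\mathbb Z^E$. Finitely many distinct characters are linearly independent on a suitable finite set. ∎

## 5 Convex polyhedra

Let $P$ be a convex spherical polyhedron with $1$-skeleton $\Gamma$. Its outward normals are the vertices of the polar polytope $P^*$, which is simplicial. They form a realization $x_P$ whose $\theta_e$ are the exterior dihedral angles of $P$. After replacing $P$ by its mirror image if necessary, the $\ell_e\in(0,\pi)$ are the edge lengths of $P$. We use the classical identity [Mil]
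$$\mathrm{Vol}(P)+\mathrm{Vol}(P^*)+\tfrac12\,\theta\cdot\ell=\pi^2.\tag{5.1}$$

**Theorem 5.1.** *The point $x_P$ is a regular point of $\theta$. If $\theta(x_P)=\theta(c)$, the terms of $x_P$ and $\bar x_P$ in (1.1) add up to*
$$2\sqrt{D(x_P)}\,\cos\Big(\frac{r}{2\pi}\mathrm{Vol}(P)+\frac{g\pi}{4}-\frac{r\pi}{2}\Big)$$
*times a factor of modulus one.*

*Proof.* By Dehn's theorem [Deh], the $1$-skeleton of a convex simplicial polytope is infinitesimally rigid. Infinitesimal rigidity is projectively invariant and passes from Euclidean to spherical space [Izm]. So $x_P$ is a regular point, and $m$ is constant along every path of convex realizations. We join $x_P$ to $\bar x_P$ by a path with a single critical point.

*Step 1: the path.* The connected group $GL_4^+(\mathbb R)$ preserves convexity. Using a Schlegel projection, we can deform $x_P$ through convex realizations to one of the form
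$$x_t=\big(\text{unit vectors along }(y_F,\ t\,h_F,\ 1)\big)_F,\qquad t>0.$$
Here the points $y_F\in\mathbb R^2$ form a straight-line embedding of $\Gamma^*$. The heights $h_F$ vanish at the three outer vertices and are positive at the other $g-2$. We may take the embedding to have arbitrarily small diameter $\varepsilon$.

The formula defines a realization for all $t$, and $x_{-t}=\bar x_t$. At $x_0$ we have $\ell=\ell^0$, where $\ell^0_e=\pi$ on the three outer edges and $\ell^0_e=0$ on the others. Lift the path so that $\mathrm{vol}(x_0)=0$. Changing the lift of $\ell$ by a constant only multiplies all the terms of (1.1) by a common phase, so we may assume $\ell(x_0)=\ell^0$.

Continue the path to $x_P$, and by mirror symmetry to $\bar x_P$. Then (5.1) gives
$$S(x_P)=\pi^2-\mathrm{Vol}(P),\qquad S(\bar x_P)=\theta\cdot\ell^0-S(x_P).\tag{5.2}$$

*Step 2: coordinates near $x_0$.* Use coordinates $(p,v)$, where $p$ describes the planar configuration up to isometry and $v\in\mathbb R^{g-2}$ lists the heights of the inner vertices. The mirror symmetry is $v\mapsto-v$. Hence
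$$\theta=\theta(p,0)+\tfrac12Q(v,v)+O(|v|^4),\qquad\ell=\ell^0+Jv+O(|v|^3),$$
with $Q$ bilinear and $J$ linear, both depending on $p$.

A triangulation by nondegenerate triangles is infinitesimally rigid in the $2$-sphere, so $d_p\theta$ is injective. By Lemma 3.1 the map $J$ is injective too. The second identity in (3.1) has two consequences:

- The images of $J$ and $d_p\theta$ are orthogonal. By dimension they are orthogonal complements.
- The trilinear form $C(u,v,w)=Ju\cdot Q(v,w)$ is symmetric.

*Step 3: the Maslov index.* Split $\theta=(\theta',\theta'')$, where $\theta''$ is the component in the image of $J$ at $x_0$. Let $\eta$ be the component of $\ell/2$ in the same subspace. Then $(\theta',\eta)$ are coordinates on $\Lambda$ near $x_0$. There is a phase function
$$\Phi=\eta\cdot\theta''+G(\theta',\eta),\qquad\text{with }\ \partial_\eta G=-\theta''\ \text{ on }\Lambda.$$
Its Hessian $\Phi_{\eta\eta}$ is the form $-\frac12\,\delta\ell\cdot\delta\theta$ on the tangent vectors with $\delta\theta'=0$.

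At $x_t$ these vectors are $(O(t),v)$. By Step 2,
$$\delta\ell\cdot\delta\theta=t\,C(h,v,v)+O(t^2),\qquad C(h,v,v)=\sum_e(Jh)_e\,Q_e(v,v).$$
The outer edges contribute nothing, since both of their ends have height zero. For an inner edge with ends $F$ and $F'$, strict convexity gives $(Jh)_e>0$. These numbers stay comparable to one another as the fixed embedding is scaled down. Moreover
$$Q_e(v,v)=\frac{(v_F-v_{F'})^2}{|y_F-y_{F'}|}+O(\varepsilon)|v|^2,$$
where the first term is of order $1/\varepsilon$.

The graph is connected and $v$ vanishes at the outer vertices. So $C(h,\cdot,\cdot)$ is positive definite for small $\varepsilon$; this is the positivity of a stress matrix, as in [Con]. By (3.2) there is an integer $m_0$ with
$$m(x_P)=m_0-(g-2),\qquad m(\bar x_P)=m_0+(g-2).$$

*Step 4: the sum.* We have $D(\bar x_P)=D(x_P)$. By (5.2), the two terms add up to a factor of modulus one times
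$$2\sqrt{D(x_P)}\,\cos\Big(\frac{\pi^2-\mathrm{Vol}(P)}{\hbar}-\frac{\theta\cdot\ell^0}{2\hbar}-\frac{(g-2)\pi}{4}\Big).$$
The three outer edges meet at a vertex of $\Gamma$, so their colors have even sum. Hence $\theta\cdot\ell^0/2\hbar\equiv\pi/2$ modulo $\pi$. Since $\pi^2/\hbar=r\pi/2$, the formula follows. ∎

**Remark 5.2.** For the tetrahedron $g=3$, and the only realizations are $x_P$ and $\bar x_P$. If $G$ is the Gram matrix of the normals, then $D=\pi^{-4}(\det G)^{-1/2}\prod_e\sin\theta_e$. For $r=2k$ we obtain
$$Y_r=\frac{4\pi^2}{k^3\sqrt{\det G}}\Big(\cos^2\Big(\frac{k}{\pi}\mathrm{Vol}(P)-\frac{\pi}{4}\Big)+o(1)\Big),$$
which is the square of the formula of [TW].

## 6 Odd levels

Now let $r$ be odd, and let $Y_r$ be the invariant of [Bel], whose colors are even. When the angles are small, every realization lies in a small ball. By the normalization in Section 3 it then has lifts with $|\mathrm{vol}|<1$. In this section only such lifts are used in (1.1). The lifts of $x_P$ and $\bar x_P$ chosen in Section 5 are of this kind.

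**Theorem 6.1.** *There is $\theta_0>0$, depending on $\Gamma$, such that (1.1) holds for odd $r$, uniformly when $\theta(c)$ lies in a compact set of regular values in $U\cap(0,\theta_0)^E$. The terms of a convex polyhedron are given by Theorem 5.1.*

*Proof.* We regard the level as a complex variable and interpolate from the even levels.

*Step 1: a holomorphic extension.* Fix $c$ and put $n=\sum_e(c_e+1)$. Constants $C,C'$ depend only on $\Gamma$. Recoupling [KL] writes $\langle\Gamma,c\rangle^2$, for generic $q$, as a sum of at most $n^C$ terms. Each term is, up to sign, a quotient of at most $C$ quantum factorials of integers at most $Cn$. The arguments in the numerator and in the denominator have the same sum, up to a bounded amount. At $q=1$ each term is therefore at most $e^{C'n}$ in absolute value.

Let $y(z)$ be the value of this expression at $q=e^{i\pi/z}$. If $|z|/n$ exceeds a constant, each quantum integer involved is within a factor $2$ of its value at $q=1$. On this region $y$ is holomorphic and, after enlarging $C'$,
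$$|y(z)|\le e^{C'n}.$$
No color in the computation comes near the truncation imposed by the level. So $y(r'/2)=Y_{r'}(\Gamma,c)$ for all the levels $r'$, of either parity, with $r'/2$ in this region.

Put $z_0=r/2$. If $\theta_0$ is small, then $y$ is holomorphic and bounded by $e^{z_0/40}$ on the disc $|z-z_0|\le z_0/2$.

*Step 2: interpolation.* Let
$$H(w)=\Big(\frac{\sin(w/2)}{w/2}\Big)^2e^{-w^2/z_0}.$$
Integrate
$$\frac{\pi\,y(z)\,H(z-z_0)}{(z-z_0)\sin\pi z}$$
around the rectangle with horizontal sides $\operatorname{Im}z=\pm z_0/4$ and vertical sides through the half-integers nearest to $z_0\pm z_0/4$. On its boundary, with $w=z-z_0$,
$$\Big|\frac{H(w)}{\sin\pi z}\Big|\le C\exp\Big((1-\pi)|\operatorname{Im}w|+\frac{(\operatorname{Im}w)^2-(\operatorname{Re}w)^2}{z_0}\Big)=O(e^{-z_0/20}).$$
The residue theorem gives
$$y(z_0)=\sum_j\frac{\sin\pi(j-z_0)}{\pi(j-z_0)}\,H(j-z_0)\,y(j)+O(e^{-z_0/50}),\tag{6.1}$$
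where $j$ runs over the integers inside the rectangle.

*Step 3: the limit.* Each $y(j)$ is an invariant at the even level $2j$, so it is polynomially bounded by (2.1). The Gaussian factor makes the terms with $|j-z_0|>z_0^{2/3}$ negligible.

For the remaining $j$ the angles $(z_0/j)\,\theta(c)$ stay in a compact set of regular values. Theorem 4.4 applies to them, and in particular $y(j)=O(\hbar^{3g-6})$. The kernel in (6.1) is $O(|j-z_0|^{-3})$. By dominated convergence it is enough to know $y(j)$ for bounded $w=j-z_0$.

At level $2j$ the phase of a realization is $\frac{j}{\pi}S$, evaluated at the angles $(z_0/j)\,\theta(c)$. By (3.1) its derivative with respect to $j$ is
$$\frac1\pi\Big(S-\tfrac12\,\theta\cdot\ell\Big)=\frac{\mathrm{vol}}{\pi},$$
and its second derivative is $O(1/z_0)$.

Expand the square in (1.1) as a sum over pairs $(x,x')$. Up to $o(\hbar^{3g-6})$, the value $y(z_0+w)$ is then the right side of (1.1) at level $r$, with the term of $(x,x')$ multiplied by $e^{i\omega w}$. Here
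$$\omega=\frac{\mathrm{vol}(x)-\mathrm{vol}(x')}{\pi},\qquad|\omega|<\frac2\pi .$$

The function $\big(\frac{\sin(w/2)}{w/2}\big)^2e^{i\omega w}$ is square integrable and has exponential type less than $\pi$. By the sampling theorem,
$$\sum_{w\in\mathbb Z-z_0}\frac{\sin\pi w}{\pi w}\Big(\frac{\sin(w/2)}{w/2}\Big)^2e^{i\omega w}=1 .$$
So (6.1) reproduces each term unchanged, which proves (1.1) at level $r$. The computation in Section 5 did not use the parity of $r$. ∎
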